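\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\tofib}{tofib}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\inte}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\James}{\mathcal{J}}
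\newcommand{\pP}{\mathsf{P}}
\newcommand{\pT}{\mathsf{T}}
\newcommand{\pF}{\mathsf{F}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\emap}{\mathsf{e}}
\newcommand{\ut}{\mathsf{t}}
\newcommand{\forest}{\mathbf{F}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\NB}{\mathsf{NB}}
\newcommand{\Om}{\widehat{\Omega}}
\newcommand{\un}{\underline{n}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wprod}{\sideset{}{^{\circ}}\prod}

\title{A short proof that embedding calculus detects gropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosanovi\'c determined the homotopy type of the layers in the Taylor tower for long
knots in a manifold of dimension at least three, and proved that in dimension three
the evaluation map sends a capped grope to its decorated tree. We give a short proof
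of both results. When the extra puncture is placed next to the root of the grope, the
layer becomes the total homotopy fibre of a covariant cube of loop spaces, and the
evaluation map merely forgets that an arc is embedded. Inside a thickened grope the
corresponding cube consists of aspherical spaces, so the class of the grope is
determined by one word in a free group.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Embedding calculus \cite{Wei99,GW99} approximates a space of embeddings by a tower of
spaces which are accessible to homotopy theory. For arcs in a manifold of dimension at
least four the tower converges \cite{GK15}. In dimension three it gives knot
invariants, which for classical knots were conjectured in \cite{BCSS05} to be the
universal additive invariants of finite type. That they are of finite type was shown in
\cite{BCKS17}. Kosanovi\'c \cite{Kos24a} proved that they are surjective, by computing
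them on the knots produced by the capped gropes of Conant and Teichner \cite{CT04}.
The purpose of this paper is to give a simpler proof of her theorem.

Let $M$ be a compact connected smooth manifold of dimension $d\geq3$ with non-empty
boundary, and let $\U\colon I=[0,1]\hookrightarrow M$ be any neat embedding. Denote by
$\Kn(M)$ the space of neat embeddings which agree with $\U$ on a fixed collar of
$\partial I$. Its Taylor tower consists of maps $\ev_n\colon\Kn(M)\to\pP_n(M)$ and
fibrations $p_{n+1}\colon\pP_{n+1}(M)\to\pP_n(M)$ with $p_{n+1}\ev_{n+1}=\ev_n$. On
homotopy fibres over $\ev_n\U$ the map $\ev_{n+1}$ induces
\[
  \emap_{n+1}\colon\ \pH_n(M)\coloneqq\hofib(\ev_n)\longrightarrow
  \pF_{n+1}(M)\coloneqq\hofib(p_{n+1}).
\]
Put $\pi=\pi_1M$ and $\un=\{1,\dots,n\}$. Let $\Tree_\pi(n)$ be the set of planar
rooted binary trees whose leaves are labelled by $\un$ and decorated by elements of
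$\pi$, and let $\Lie_\pi(n)$ be the quotient of $\Z[\Tree_\pi(n)]$ by the relations
$AS$ and $IHX$. Let $\NB(\un)$ be the set of those words in a Hall basis on $n$ letters
which involve every letter. We write $l_w$ for the length of a word $w$, and
$\prod^\circ$ for the weak product.

\begin{introthm}[Kosanovi\'c]\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item There is an explicit zig-zag of equivalences
\[
  \pF_{n+1}(M)\simeq\Omega^n\wprod_{w\in\NB(\un)}
  \Omega\Sigma^{1+l_w(d-2)}(\Omega M^{\times l_w})_+ .
\]
\item The space $\pF_{n+1}(M)$ is $(n(d-3)-1)$-connected, and
$\pi_{n(d-3)}\pF_{n+1}(M)\cong\Lie_\pi(n)$.
\item Let $d=3$. Every grope forest $\forest$ of degree $n$ on $\U$ gives a point
$\psi(\forest)\in\pH_n(M)$ lying over its output knot, and
$[\emap_{n+1}\psi(\forest)]\in\Lie_\pi(n)$ is the class of its underlying sum of trees
$\ut(\forest)\in\Z[\Tree_\pi(n)]$. Every sum of trees occurs. Hence gropes give a map of
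sets $\rho_n\colon\Z[\Tree_\pi(n)]\to\pi_0\pH_n(M)$ such that
$\pi_0\emap_{n+1}\circ\rho_n$ is the quotient map.
\end{enumerate}
\end{introthm}

Throughout, an equivalence is a weak homotopy equivalence of compactly generated
spaces. Both sides of (1) have the homotopy type of CW complexes, so they are homotopy
equivalent. Surjectivity follows as in \cite{Kos24a}.

\begin{cor}
If $d=3$, then $\pi_0\ev_n\colon\pi_0\Kn(M)\to\pi_0\pP_n(M)$ is surjective for all
$n\geq1$.
\end{cor}
\begin{proof}[Proof assuming Theorem~\ref{thm:main}]
The first stage is equivalent to the space of immersions, so $\pi_0\pP_1(M)\cong\pi$,
and each class contains an embedding by general position. Given $x\in\pP_{n+1}(M)$,
induction provides a path from $p_{n+1}x$ to some $\ev_nK$. Take $\U=K$. Then $x$ and
this path form a point of $\pF_{n+1}(M)$, and $\pi_0\emap_{n+1}$ is surjective by (3).
\end{proof}

Our proof of Theorem~\ref{thm:main} rests on two observations. The stage $\pP_n(M)$ is
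built from knots punctured at intervals $J_0<\dots<J_n$, and a grope modifies the knot
on $J_0$. The next stage needs one more puncture, whose position is irrelevant.
\emph{We put it immediately before $J_0$.} The arc $J_0$ then has a loose end which does
not depend on the remaining punctures, and its embeddings may be replaced by arbitrary
paths, compatibly with all restriction maps.

Secondly, all paths coming from a grope stay in a ball which meets the knot in a trivial
tangle. \emph{The complement of a trivial tangle is aspherical.} So the homotopies
supplied by the grope are essentially unique, and we may exchange them for pointwise
commutators, whose class is evident.

\subsubsection*{The outline}
Section~\ref{sec:intermediate} discusses earlier work and reduces
Theorem~\ref{thm:main} to four statements, Theorems~\ref{thm:layer}--\ref{thm:key}.
Section~\ref{sec:prelim} collects standard material. The four statements are proven in
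Sections~\ref{sec:model}--\ref{sec:key}, one in each.

\section{Intermediate results}\label{sec:intermediate}

\subsection{Earlier work}
Goodwillie and Weiss \cite[\S5]{GW99} computed the layers for $M$ homotopy equivalent to
a suspension, using the Hilton--Milnor theorem. In \cite{Kos24a} the extra puncture is
placed after $J_n$. The loose end of $J_0$ then changes with the set of punctures, and
the resulting description by loop spaces is not natural for restriction maps. This is
overcome there by constructing coherent left homotopy inverses, and from them an
$n$-fold delooping $\chi$. To evaluate a grope, $\chi$ is expressed as a gluing of $2^n$
reflections, and a specific family of disks is followed through each of them by
induction. The later paper \cite{Kos24b} has a shorter comparison argument, written for
graspers and $d\geq4$, but takes the delooping theorem as an input. The same delooping
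underlies the brackets on the layers in \cite{Kos25}. See \cite{Kos26} for a recent
survey.

Here the left inverses, the map $\chi$, the reflections and the inductive comparison are
all absent, and no result of those papers is assumed. We do borrow several ideas from
\cite{Kos24a}: taking fibres in the direction of $J_0$, retracting a loose end, using
Gray's form of the Hilton--Milnor theorem, and the family of disks in
Lemma~\ref{lem:disks}, which is credited there to discussions with Shi and Teichner.
The bracket in Section~\ref{subsec:commutators} is a form of the classical generalised
Whitehead product \cite{BM53,BW56,ES87}; a related bracket for collapsing cubes appears
in \cite{Kos25}. Cubes of aspherical spaces are used to translate homotopy theory into
group theory in, for example, \cite{EM10}.

\subsection{The layer is a cube of loop spaces}\label{subsec:layer}
Choose open intervals $J_i=(L_i,R_i)\subset I$ for $i=-1,0,\dots,n+1$, in increasing
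order, whose closures are disjoint from each other and from the collar. Put
$J_S=\bigcup_{i\in S}J_i$ and $[n]=\{0,\dots,n\}$. The \emph{punctured knots model} is
\[
  \pP_n(M)=\holim_{\emptyset\neq S\subseteq[n]}\E_S,
  \qquad \E_S=\Emb_\partial(I\sm J_S,M).
\]
All maps, including $\ev_n$ and $p_{n+1}$, are given by restriction, and all basepoints
come from $\U$. One usually removes closed intervals instead. Restriction to the
interior of $I\sm J_S$ is an equivalence, natural in $S$, so the two versions are
interchangeable.

For $S\subseteq\un$ let
\[
  \FF_S=\{K\in\E_S: K=\U\text{ outside }J_0\}.
\]
This is the fibre of $\E_S\to\E_{S\cup\{0\}}$. Restriction of embeddings to a compact
submanifold is a fibration \cite{Pal60}. Hence the inclusion of total homotopy fibres
\[
  \tofib_{S\subseteq\un}\FF_S\ \subseteq\ \tofib_{S\subseteq[n]}\E_S=\pH_n(M)
\]
is an equivalence (see Section~\ref{subsec:holim}). Next, let
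\[
  V_S=\inte M\sm\U\big([L_1,1]\sm J_S\big),\qquad X_S=V_S/\U([L_0,R_0]),
\]
where $X_S$ is based at the collapsed arc. These spaces form $n$-cubes under inclusion.
For $K\in\FF_S$ the arc $K|_{[L_0,R_0]}$ lies in $V_S$. Running through it backwards
defines a map of based cubes
\[
  \ell\colon\FF_S\longrightarrow\Omega X_S .
\]

\begin{introthm}\label{thm:layer}
For $n\geq1$ there is an explicit zig-zag of equivalences
$\pF_{n+1}(M)\simeq\tofib\Omega X_\bullet$. Under it, the restriction of $\emap_{n+1}$
to $\tofib\FF_\bullet$ becomes, up to homotopy, the map $\ell_*$ induced by $\ell$.
\end{introthm}

\begin{introthm}\label{thm:type}
There is an explicit zig-zag of equivalences from $\tofib\Omega X_\bullet$ to the right
hand side of Theorem~\ref{thm:main}(1). This space is $(n(d-3)-1)$-connected, and
iterated commutators define an isomorphism
\[
  W\colon\Lie_\pi(n)\longrightarrow\pi_{n(d-3)}\tofib\Omega X_\bullet .
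\]
\end{introthm}

\subsection{Gropes give points in the layer}
Let $d=3$. A grope forest $\forest$ is a finite collection of disjoint balls in $M$,
each of which is a thickened capped grope. It has an output knot
$\partial^\perp\forest\in\FF_\emptyset$ and an underlying sum of trees $\ut(\forest)$;
see Section~\ref{subsec:gropes}. A point $f\in\tofib\FF_\bullet$ consists of a knot
$f^\emptyset$ and of families $f^S$ of punctured knots. We say that $f$ is
\emph{carried by $\forest$} if $f^\emptyset=\partial^\perp\forest$ and every member of
every $f^S$ maps $J_0$ into the union of $\U(J_0)$ and the balls.

\begin{introthm}\label{thm:points}
Every grope forest $\forest$ of degree $n$ on $\U$ carries a point
$\psi(\forest)\in\tofib\FF_\bullet$. Every element of $\Z[\Tree_\pi(n)]$ is of the form
$\ut(\forest)$.
\end{introthm}

\subsection{The key step: any such point detects the trees}

\begin{introthm}\label{thm:key}
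If $f$ is any point carried by a grope forest $\forest$, then
$[\ell_*f]=W[\ut(\forest)]$ in $\pi_0\tofib\Omega X_\bullet$.
\end{introthm}

The points constructed in \cite{Kos24a} are obtained by moving arcs inside the balls of
the forest, so Theorem~\ref{thm:key} applies to them too, whatever choices are made.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:layer} and~\ref{thm:type} give (1) and (2). By
Theorems~\ref{thm:layer} and~\ref{thm:key}, the resulting isomorphism
$\pi_0\pF_{n+1}(M)\cong\Lie_\pi(n)$ sends $[\emap_{n+1}\psi(\forest)]$ to
$[\ut(\forest)]$, where $\psi(\forest)$ comes from Theorem~\ref{thm:points}. For each
$\tau\in\Z[\Tree_\pi(n)]$ choose $\forest$ with $\ut(\forest)=\tau$, and put
$\rho_n(\tau)=[\psi(\forest)]$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
We identify a planar rooted binary tree, with leaves labelled by a finite set $S$, with a
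bracketed word in which each letter of $S$ occurs once. So a tree is either a leaf $i$
or a bracket $[\Gamma_1,\Gamma_2]$. The relations $AS$ and $IHX$ are antisymmetry and
the Jacobi identity. The quotient of $\Z[\Tree(n)]$ by them is the multilinear part
$\Lie(n)$ of the free Lie ring on $n$ letters. A decorated tree $\Gamma^g$ is a tree
together with $g=(g_1,\dots,g_n)\in\pi^n$, and $\Lie_\pi(n)=\Lie(n)\otimes\Z[\pi^n]$.

Fix an ordered Hall basis $\B(\un)$ of the free Lie ring. Its words with all letters in
$S\subseteq\un$ form a Hall basis $\B(S)$ on the letters $S$. The words of length $n$ in
$\NB(\un)$ form a basis of $\Lie(n)$. For elements $y_i$ of a group,
$\Gamma(y_1,\dots,y_n)$ denotes the iterated commutator, with $[a,b]=aba^{-1}b^{-1}$. It
equals $1$ as soon as one $y_i$ does.

\subsection{Homotopy limits}\label{subsec:holim}
See \cite[Ch.~5]{MV15} for the following facts. Let $A_\bullet=(A_S)_{S\subseteq\un}$ be
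a cube of based spaces; we suppress its structure maps from the notation. A point of
$\holim_{S\neq\emptyset}A_S$ is a compatible family of maps $\Delta^S\to A_S$, where
$\Delta^S$ is the simplex with vertex set $S$, and
\[
  \tofib A_\bullet=\hofib\big(A_\emptyset\to\holim_{S\neq\emptyset}A_S\big).
\]
Identify the cone on $\Delta^S$ with $I^S=\{t\in I^n:t_i=0\text{ for }i\notin S\}$. Then a
point of $\tofib A_\bullet$ is a compatible family of maps $f^S\colon I^S\to A_S$ such
that $f^S(t)$ is the basepoint whenever some $t_i=1$. The families which are constant
for all $S\neq\un$ give a natural map
\[
  j\colon\Omega^nA_{\un}\longrightarrow\tofib A_\bullet .
\]
It is a homeomorphism if $A_S$ is a point for all $S\neq\un$.

Total homotopy fibres preserve finite products and levelwise equivalences. They can be
computed by first taking homotopy fibres in any one direction. In particular,
$\tofib A_\bullet$ is weakly contractible if all maps in one direction are equivalences.

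\subsection{Commutators}\label{subsec:commutators}
For a connected based space $A$ let $\Om A$ be the realisation of Kan's loop group of
its reduced singular complex \cite{Kan58}, \cite[Ch.~V]{GJ99}. This is a topological
group, functorial in $A$. It is related to $\Omega A$ by a natural zig-zag of
equivalences compatible with the multiplications, and we use this to identify
$\tofib\Omega A_\bullet\simeq\tofib\Om A_\bullet$ for a cube of connected spaces. The
latter is a group under pointwise multiplication, and $f\mapsto f^\emptyset$ induces a
homomorphism
\[
  \partial\colon\pi_0\tofib\Om A_\bullet\longrightarrow\pi_1A_\emptyset .
\]

\begin{lemma}\label{lem:aspherical}
If every $A_S$ is aspherical, then $\partial$ is injective.
\end{lemma}
\begin{proof}
The projection from $\Om A_\bullet$ to the cube of discrete groups $\pi_1A_\bullet$ is a
levelwise equivalence. For a discrete cube every map $f^S$ is constant, so $f$ is
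determined by $f^\emptyset$.
\end{proof}

Now let $\Gamma\in\Tree(n)$, and for each $i\in\un$ let
\[
  \alpha_i\in\pi_2(A_{\{i\}},A_\emptyset)
  =\pi_0\hofib\big(\Om A_\emptyset\to\Om A_{\{i\}}\big).
\]
Represent $\alpha_i$ by a path $y_i\colon I\to\Om A_{\{i\}}$ which starts at a given
point of $\Om A_\emptyset$ and ends at $1$. The formula
\begin{equation}\label{eq:bracket}
  f^S(t)=\Gamma\big(y_1(t_1),\dots,y_n(t_n)\big)\in\Om A_S,\qquad t\in I^S,
\end{equation}
makes sense because $t_i=0$ for $i\notin S$, and its value is $1$ if some $t_i=1$. So it
defines a point of $\tofib\Om A_\bullet$, depending continuously on the $y_i$. We denote
its component by $\Gamma\langle\alpha_1,\dots,\alpha_n\rangle$. This bracket is natural
for maps of cubes, and setting $t=0$ gives
\begin{equation}\label{eq:boundary}
  \partial\,\Gamma\langle\alpha_1,\dots,\alpha_n\rangle
  =\Gamma(\partial\alpha_1,\dots,\partial\alpha_n).
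\end{equation}

\subsection{The Hilton--Milnor theorem}\label{subsec:HM}
Let $N$ be a connected well-based space of CW type, let $k\geq1$, and put
$A=N\vee\bigvee_{i\in S}\Sp^{k+1}$. Let $x_i\colon\Sp^k\to\Om A$ be a based map adjoint
to the $i$-th sphere. Define
\[
  Z=\Sp^k\wedge(\Om N)_+,\qquad
  z_i\colon Z\to\Om A,\quad z_i(v\wedge\gamma)=\gamma\,x_i(v)\,\gamma^{-1}.
\]
For $w\in\B(S)$, the commutator of the maps $z_i$ according to $w$, with a separate
variable for each occurrence of a letter, is a map $Z^{\wedge l_w}\to\Om A$. It extends
multiplicatively to the James construction
$\James(Z^{\wedge l_w})\simeq\Omega\Sigma Z^{\wedge l_w}$, which is the free topological
monoid on $Z^{\wedge l_w}$.

\begin{theorem}[Hilton, Milnor, Gray]\label{thm:HM}
Multiplying these maps in the order of the Hall basis gives an equivalence
\[
  \Om N\times\wprod_{w\in\B(S)}\James(Z^{\wedge l_w})\longrightarrow\Om A .
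\]
\end{theorem}
This is Gray's splitting $\Om N\times\James(\bigvee_SZ)\simeq\Om A$ \cite{Gra71}, combined
with the Hilton--Milnor splitting of $\James(\bigvee_SZ)$ \cite[\S XI.6]{Whi78}.

\section{The punctured knots model}\label{sec:model}

\subsection{Moving the extra puncture}
Recall that the Taylor approximation $\pT_m$ is the homotopy limit of
$\Emb_\partial(V,M)$ over all open sets $V\subset I$ consisting of a collar and at most
$m$ intervals. The following standard fact is what makes $\pP_m(M)$ a model for it, in
every dimension; see \cite[\S5.1]{GKW01} or \cite[Example~10.2.18]{MV15}.

\begin{theorem}[Goodwillie]\label{thm:model}
For any disjoint closed intervals $C_0,\dots,C_m$ outside the collar, restriction to the
subposet of the sets $I\sm\bigcup_{i\in S}C_i$ is an equivalence
\[
  \pT_m\longrightarrow\holim_{\emptyset\neq S\subseteq[m]}
  \Emb_\partial\Big(I\sm\bigcup_{i\in S}C_i,\,M\Big).
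\]
\end{theorem}

Write $\E'_S=\E_{S\cup\{-1\}}$, and for $S\subseteq\un$ let
$\FF'_S=\{K\in\E'_S:K=\U\text{ outside }J_0\}$.

\begin{lemma}\label{lem:move}
There is a zig-zag of equivalences $\pF_{n+1}(M)\simeq\tofib\FF'_\bullet$ under which
$\emap_{n+1}$ corresponds, up to homotopy, to the map induced by the restrictions
$\FF_S\to\FF'_S$.
\end{lemma}
\begin{proof}
Let $\pP'$ be the homotopy limit of $\E_S$ over non-empty $S\subseteq\{-1,0,\dots,n\}$.
Theorem~\ref{thm:model} gives equivalences
\[
  \pP_{n+1}(M)\xleftarrow{\ \sim\ }\pT_{n+1}\xrightarrow{\ \sim\ }\pP'.
\]
They commute strictly with the restrictions to $\pP_n(M)$ and with the evaluation maps
from $\Kn(M)$. So $\pF_{n+1}(M)\simeq\hofib(\pP'\to\pP_n(M))$, compatibly with the maps
from $\pH_n(M)$.

Sorting subsets according to whether they contain $-1$ presents $\pP'$ as the homotopy
pullback of
\[
  \pP_n(M)\longrightarrow Q\longleftarrow\E'_\emptyset,
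  \qquad Q=\holim_{\emptyset\neq S\subseteq[n]}\E'_S .
\]
This gives an equivalence
\[
  \hofib\big(\pP'\to\pP_n(M)\big)\xrightarrow{\ \sim\ }
  \hofib(\E'_\emptyset\to Q)=\tofib_{S\subseteq[n]}\E'_S .
\]
For a point of the homotopy pullback which comes from a knot, the path in $Q$ is
constant. So the map from $\pH_n(M)$ is, up to reparametrising a path, induced by the
restrictions $\E_S\to\E'_S$. Finally, the maps in direction $0$ are fibrations in both
cubes, with fibres $\FF_S$ and $\FF'_S$.
\end{proof}

\begin{remark}
In \cite{Kos24a} the layer is the strict fibre of $p_{n+1}$, and $\emap_{n+1}$ is defined
by puncturing at $J_{n+1}$. The second paragraph of the proof, with $n+1$ in place of
$-1$, shows that this agrees with our definition.
\end{remark}

\subsection{Forgetting that the arc is embedded}
The definition of $\ell$ only involves $K|_{[L_0,R_0]}$. So $\ell$ factors through a map
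of cubes $\ell'\colon\FF'_S\to\Omega X_S$.

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
By Lemma~\ref{lem:move} it suffices to show that $\ell'$ induces an equivalence of total
homotopy fibres.

Let $\mathcal{W}_S\subseteq\E'_S$ consist of the embeddings which agree with $\U$ outside
$[R_{-1},R_0]$. It is a fibre of the restriction map which deletes the loose end
$[R_{-1},R_0)$ of a component of the domain. That map is a fibration. It is also an
equivalence, since the component can be isotoped into its remaining part. Thus
$\mathcal{W}_S$ is weakly contractible.

Restriction to $[R_{-1},L_0]$ is a fibration $\mathcal{W}_S\to\Emb([R_{-1},L_0],O_S)$
with fibre $\FF'_S$, where
\[
  O_S=V_S\sm\big(\U((0,L_{-1}])\cup\U([R_0,L_1))\big).
\]
The open manifold $O_S$ is obtained from $V_S$ by removing two properly embedded smooth
rays, so $O_S\hookrightarrow V_S$ is an equivalence. Hence taking the unit tangent vector
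at $L_0$ is an equivalence from $\Emb([R_{-1},L_0],O_S)$ to the unit tangent bundle
$\Sp V_S$.

Let $v_L$ and $v_R$ be the unit tangent vectors of $\U$ at $L_0$ and $R_0$. Write
$\Pi(\Sp V_S)$ for the space of paths from $v_L$ to $v_R$, and $\mathcal{P}(\Sp V_S)$ for
the contractible space of paths ending at $v_R$. The unit derivative on $[L_0,R_0]$ gives
a map of fibration sequences
\[
\begin{tikzcd}
  \FF'_S\rar\dar & \mathcal{W}_S\rar\dar{\sim} & \Emb([R_{-1},L_0],O_S)\dar{\sim}\\
  \Pi(\Sp V_S)\rar & \mathcal{P}(\Sp V_S)\rar & \Sp V_S .
\end{tikzcd}
\]
So the left vertical map is an equivalence. It is strictly natural in $S$.

Let $\Pi(V_S)$ be the space of paths from $\U(L_0)$ to $\U(R_0)$. Then $\ell'$ is the
composite
\[
  \FF'_S\xrightarrow{\ \sim\ }\Pi(\Sp V_S)\longrightarrow\Pi(V_S)
  \xrightarrow{\ \sim\ }\Omega X_S .
\]
The last map is an equivalence because $V_S\to X_S$ is one. The middle maps are
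fibrations, all pulled back from $\Pi(\Sp M)\to\Pi(M)$. They therefore induce
equivalences on homotopy fibres in any one direction of the cube. As $n\geq1$, they
induce an equivalence of total homotopy fibres.
\end{proof}

\section{The homotopy type}\label{sec:type}

\subsection{The cube of complements}
Put $N=X_\emptyset$ and $k=d-2$. Since $V_\emptyset$ is $\inte M$ minus a proper ray, we
have $N\simeq M$ and $\pi_1N=\pi$. Identify a tubular neighbourhood of $\U$ with
$I\times\mathbb{R}^{d-1}$, and orient it. For $i\in\un$ pick $m_i\in J_i$, and let
$D_i=\{m_i\}\times\D^{d-1}$, oriented so that it meets $\U$ positively. The boundary of
$[R_0,m_i]\times\D^{d-1}$ is a sphere through $\U(R_0)$. It is the union of $D_i$ and a
disk lying in $V_\emptyset$. Orienting it like $D_i$ we get a based map
\[
  s_i\colon\Sp^{k+1}\longrightarrow X_{\{i\}} .
\]

\begin{lemma}\label{lem:wedge}
The maps $s_i$ give equivalences $N\vee\bigvee_{i\in S}\Sp^{k+1}\to X_S$ which commute
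with inclusions.
\end{lemma}
\begin{proof}
The space $V_S$ is the union of $V_\emptyset$ and the disjoint open sets
$J_i\times\mathbb{R}^{d-1}$ for $i\in S$, which meet $V_\emptyset$ in
$J_i\times(\mathbb{R}^{d-1}\sm0)$. So up to equivalence it is obtained from $V_\emptyset$
by attaching the cells $D_i$. The other disk of $s_i$ is a null-homotopy of the attaching
map of $D_i$.
\end{proof}

\subsection{The generators}
Choose $x_i\colon\Sp^k\to\Om X_{\{i\}}$ adjoint to $s_i$. For $g_i\in\pi$ let
$x_i^{g_i}=\gamma_ix_i\gamma_i^{-1}$, where $\gamma_i\in\Om N$ lies in the component
$g_i$. A decorated tree $\Gamma^g$ gives a map
\begin{equation}\label{eq:generator}
  \Sp^{nk}=(\Sp^k)^{\wedge n}\longrightarrow\Om X_{\un},\qquad
  v_1\wedge\dots\wedge v_n\longmapsto
  \Gamma\big(x_1^{g_1}(v_1),\dots,x_n^{g_n}(v_n)\big).
\end{equation}
We define $W(\Gamma^g)$ as the image of its class under the homomorphism
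\[
  j_*\colon\pi_{nk}\Om X_{\un}=\pi_{n(d-3)}\Omega^n\Om X_{\un}\longrightarrow
  \pi_{n(d-3)}\tofib\Om X_\bullet .
\]
The variables in \eqref{eq:generator} are ordered by their labels rather than by their
positions in $\Gamma$. So its class is the iterated Samelson product of the $x_i^{g_i}$
times the Koszul sign of this reordering. Samelson products are bilinear and satisfy the
graded antisymmetry and Jacobi identities \cite[\S X.5]{Whi78}, and the Koszul signs turn
these into the ungraded ones. Hence $W$ is a well-defined homomorphism on $\Lie_\pi(n)$.

\subsection{Proof of Theorem~\ref{thm:type}}
For $T\subseteq\un$ non-empty let $Q_T$ be the weak product of the spaces
$\James(Z^{\wedge l_w})$ over the Hall words $w$ whose set of letters is exactly $T$. Put
$Q_\emptyset=\Om N$. Lemma~\ref{lem:wedge} and Theorem~\ref{thm:HM} give equivalences
\[
  \prod_{T\subseteq S}Q_T\longrightarrow\Om X_S .
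\]
They form a map of cubes, where the structure maps on the left insert the unit in the
new factors.

The left hand cube is the product over $T\subseteq\un$ of the cubes whose value is $Q_T$
for $S\supseteq T$ and a point otherwise. If $T\neq\un$, all maps of this cube in a
direction $i\notin T$ are identities, so its total homotopy fibre is weakly
contractible. If $T=\un$, its total homotopy fibre is $\Omega^nQ_{\un}$. Therefore the
composite
\begin{equation}\label{eq:equivalence}
  \Omega^n\wprod_{w\in\NB(\un)}\James(Z^{\wedge l_w})=\Omega^nQ_{\un}
  \longrightarrow\Omega^n\Om X_{\un}\xrightarrow{\ j\ }\tofib\Om X_\bullet
\end{equation}
is an equivalence. Since $Z^{\wedge l}=\Sigma^{lk}(\Om N^{\times l})_+$ and $N\simeq M$,
this proves the first claim.

The monoid $\James(Z^{\wedge l})$ is $(lk-1)$-connected. By the Hurewicz theorem, which
also applies for $lk=1$ because its fundamental group is abelian,
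\[
  \pi_{lk}\James(Z^{\wedge l})\cong\widetilde H_{lk}(Z^{\wedge l})\cong\Z[\pi^l].
\]
All words in $\NB(\un)$ have length at least $n$. So $\Omega^nQ_{\un}$ is
$(n(d-3)-1)$-connected, and its next homotopy group is free abelian on the pairs $(w,g)$
with $w\in\NB(\un)$ of length $n$ and $g\in\pi^n$. By construction,
\eqref{eq:equivalence} sends the generator $(w,g)$ to $\pm W(w^g)$. Thus $W$ takes a
basis to a basis.\qed

\section{Gropes and punctured knots}\label{sec:gropes}

From now on $d=3$. Corners are rounded in the usual way.

\subsection{Thickened gropes and grope forests}\label{subsec:gropes}
To a tree $\Gamma$ we associate a $3$-manifold $\ball_\Gamma$, an annulus
$A_\Gamma\subset\partial\ball_\Gamma$ with oriented core $c_\Gamma$, and a neat arc $a_i$
for each leaf $i$.

For a leaf $i$, take $\ball_i=\D^2\times[-1,1]$, with $A_i=\partial\D^2\times[-1,1]$ and
$a_i=0\times[-1,1]$. The oriented disk $\D^2\times0$ is the \emph{$i$-th cap}, and $c_i$
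is its boundary.

For $\Gamma=[\Gamma_1,\Gamma_2]$, take an oriented genus one surface $T$ with one
boundary component. Take oriented simple closed curves $\beta_1,\beta_2\subset T$ which
meet transversely in one point, such that $\partial T$ is freely homotopic to
$[\beta_1,\beta_2]$. Put
\[
  \ball_\Gamma=\ball_{\Gamma_1}\cup(T\times[-1,1])\cup\ball_{\Gamma_2},\qquad
  A_\Gamma=\partial T\times[-1,1],\qquad c_\Gamma=\partial T\times0 .
\]
Here $A_{\Gamma_1}$ is glued to a neighbourhood of $\beta_1\times1$ in $T\times 1$, and
$A_{\Gamma_2}$ to a neighbourhood of $\beta_2\times(-1)$ in $T\times(-1)$, matching
oriented cores. So $\ball_\Gamma$ is the thickening of the capped grope modelled on
$\Gamma$, and $c_\Gamma$ is the boundary of that grope. We split $c_\Gamma$ into two arcs
$a_0$ and $a_0^\perp$.

\begin{lemma}\label{lem:ball}
Let $\Gamma\in\Tree(n)$.
\begin{enumerate}
\item $\ball_\Gamma$ is a ball in which $a_1,\dots,a_n$ form a trivial tangle. So the
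complement of any set of these arcs is homotopy equivalent to a wedge of circles.
\item In the fundamental group of $\ball_\Gamma\sm(a_1\cup\dots\cup a_n)$, based on $a_0$,
we have $c_\Gamma=\Gamma(\mu_1,\dots,\mu_n)$. Here $\mu_i$ is the boundary of the $i$-th
cap, joined to the basepoint by a suitable path, its \emph{whisker}.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are clear for a leaf, and we use induction. The surface $T$ is the union
of annular neighbourhoods $b_1$ and $b_2$ of $\beta_1$ and $\beta_2$. So $T\times[-1,1]$
is a regular neighbourhood of $b_1\times[0,1]\cup b_2\times[-1,0]$. These two pieces are
collars on $A_{\Gamma_1}$ and $A_{\Gamma_2}$, and they meet in a square. Hence
$\ball_\Gamma$ is a boundary connected sum of $\ball_{\Gamma_1}$ and $\ball_{\Gamma_2}$,
formed away from the arcs. This proves (1).

The loop $c_\Gamma$ is conjugate to $[\beta_1,\beta_2]$, while $\beta_1$ and $\beta_2$
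are freely homotopic to $c_{\Gamma_1}$ and $c_{\Gamma_2}$. Conjugating an iterated
commutator conjugates its entries, which only changes the whiskers. This proves (2).
\end{proof}

\begin{defn}\label{def:grope}
A \emph{thickened grope} of degree $n$ on $\U$ is an embedding
$\ball_\Gamma\hookrightarrow\inte M$, for some $\Gamma\in\Tree(n)$, which meets $\U$
exactly in the arcs $a_i\subset\U(J_i)$ for $0\leq i\leq n$, and such that $a_0$ is
oriented like $\U$. Let $\varepsilon_i=\pm1$ be the sign of the intersection of the
$i$-th cap with $\U$. Let $g_i\in\pi$ be the class of a loop which runs from $a_0$ to
$a_i$ inside the ball and returns along $\U$. The \emph{underlying tree} is
$\varepsilon_1\cdots\varepsilon_n\,\Gamma^g$.

A \emph{grope forest} $\forest$ is a finite collection of disjoint thickened gropes of
degree $n$, and $\ut(\forest)$ is the sum of their underlying trees. The \emph{output
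knot} $\partial^\perp\forest$ is obtained from $\U$ by replacing each arc $a_0$ by
$a_0^\perp$, with corners rounded inside the grope.
\end{defn}

Since a ball is simply connected, any path in it may be used to compute $g_i$.

\subsection{A simplex of disks}

\begin{lemma}\label{lem:disks}
Let $\Gamma$ be a tree with set of leaves $S$. There is a continuous family of embeddings
$\theta_u\colon\D^2\times[-1,1]\to\ball_\Gamma$, for $u\in\Delta^S$, such that:
\begin{enumerate}
\item $\theta_u$ maps $\partial\D^2\times[-1,1]$ onto $A_\Gamma$, core to core, and is
independent of $u$ near this annulus;
\item if the barycentric coordinate $u_i$ is zero, then the image of $\theta_u$ misses
$a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a leaf take the identity. Let $\Gamma=[\Gamma_1,\Gamma_2]$ and $S=S_1\sqcup S_2$.
Form
\[
  C=H_1\cup(T\times[-1,1])\cup H_2
\]
like $\ball_\Gamma$, but with $2$-handles $H_1,H_2\cong\D^2\times[-1,1]$ in place of
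$\ball_{\Gamma_1},\ball_{\Gamma_2}$. This is a ball by Lemma~\ref{lem:ball}. The
complement of $A_\Gamma$ in $\partial C$ consists of two disks. The upper one is disjoint
from $H_2$ and the lower one from $H_1$. Identify $C$ with $\D^2\times[-1,1]$, respecting
the product structure near $A_\Gamma$, so that these disks become the top and bottom
faces.

Choose a smooth function $\lambda\colon\D^2\to[0,1)$ which vanishes near $\partial\D^2$,
and define embeddings
\[
  \sigma_t\colon\D^2\times[-1,1]\to C,\qquad
  \sigma_t(x,y)=\big(x,\ (1-\lambda(x))y+\lambda(x)(1-2t)\big),\qquad t\in[0,1].
\]
If $\lambda$ is close enough to $1$ outside a thin collar, then $\sigma_0$ misses $H_2$
and $\sigma_1$ misses $H_1$. For $u'\in\Delta^{S_1}$ and $u''\in\Delta^{S_2}$, induction
gives an embedding $\theta_{u'}\cup\mathrm{id}\cup\theta_{u''}\colon C\to\ball_\Gamma$.
For $u=(1-t)u'+tu''$ put
\[
  \theta_u=(\theta_{u'}\cup\mathrm{id}\cup\theta_{u''})\circ\sigma_t .
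\]
This is independent of $u''$ when $t=0$, and of $u'$ when $t=1$. So it is well defined
and continuous on the join $\Delta^S=\Delta^{S_1}*\Delta^{S_2}$. Property (1) holds since
$\sigma_t$ is the identity near $A_\Gamma$. For (2), suppose that $u_i=0$ with, say,
$i\in S_1$. Then either $u'_i=0$, and $\theta_{u'}$ misses $a_i$ by induction, or $t=1$,
and $\sigma_t$ misses $H_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:points}}
Consider one thickened grope of $\forest$. The disks $\theta_u(\D^2\times0)$ share a
collar of their boundary $c_\Gamma$, which we identify with $\partial\D^2$. Choose an
isotopy of embeddings $\kappa_r\colon a_0\to\D^2$, for $r\in[0,1]$, fixed near
$\partial a_0$, such that $\kappa_0$ is the rounded copy of $a_0^\perp$ in that collar and
$\kappa_1$ is the inclusion. Let $K_{r,u}$ be obtained from $\U$ by replacing $a_0$ by
$\theta_u(\kappa_r\times0)$, simultaneously in all gropes of the forest.

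If $u\in\Delta^S$, the new arcs miss $a_i$ for all $i\in\un\sm S$. So $K_{r,u}$ restricts
to an embedding of $I\sm J_S$, and we obtain compatible maps
$[0,1]\times\Delta^S\to\FF_S$. Moreover $K_{0,u}=\partial^\perp\forest$ and $K_{1,u}=\U$.
This is a point $\psi(\forest)\in\tofib\FF_\bullet$ carried by $\forest$.

To realise $\pm\Gamma^g$, join a point near $\U(J_0)$ to $\U(J_0)$ by a short arc, and to
each $\U(J_i)$, $i\in\un$, by an arc representing $g_i$. By general position these arcs
are embedded, and meet each other and $\U$ only at their endpoints. Thicken their union
to a ball which meets $\U(J_0)$ in an arc of its boundary, and the rest of $\U$ in a
trivial tangle with one strand in each $\U(J_i)$. By Lemma~\ref{lem:ball}(1) this ball
can be parametrised as a thickened grope modelled on $\Gamma$. Turning one cap over by a
half twist changes the sign of the underlying tree. Finitely many such balls can be
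chosen disjoint, again by general position.\qed

\section{Proof of the key step}\label{sec:key}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\ball_{\Gamma_1},\dots,\ball_{\Gamma_m}$ be the balls of $\forest$, in the order in
which their arcs $a_0$ are met when running backwards along $\U$. Write
$\varepsilon_{qi}$ and $g_q=(g_{qi})_{i\in\un}$ for the signs and decorations of the
$q$-th ball. Let $Y_S\subseteq X_S$ be the union of the basepoint and the part of $X_S$
lying in the balls:
\[
  Y_S=\bigvee_{q=1}^m\Big(\ball_{\Gamma_q}\sm\bigcup_{i\in\un\sm S}a_i\Big)\Big/a_0 .
\]
By Lemma~\ref{lem:ball}(1) every $Y_S$ is aspherical. As $f$ is carried by $\forest$, all
loops in $\ell_*f$ lie in the subcube $Y_\bullet$. So $[\ell_*f]$ is the image of a class
$\xi\in\pi_0\tofib\Om Y_\bullet$.

\smallskip
\emph{In the forest, the class is a product of brackets.}
Let $\alpha_{qi}\in\pi_2(Y_{\{i\}},Y_\emptyset)$ be the class of the $i$-th cap of the
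$q$-th ball, with the whisker from Lemma~\ref{lem:ball}(2). The element $\partial\xi$ is
represented by the output knot on $J_0$, run backwards. Using Lemma~\ref{lem:ball}(2) and
\eqref{eq:boundary} we get
\[
  \partial\xi=\prod_q c_{\Gamma_q}
  =\prod_q\Gamma_q(\partial\alpha_{q1},\dots,\partial\alpha_{qn})
  =\partial\prod_q\Gamma_q\langle\alpha_{q1},\dots,\alpha_{qn}\rangle
  \quad\in\pi_1Y_\emptyset .
\]
By Lemma~\ref{lem:aspherical} the map $\partial$ is injective. Hence
\begin{equation}\label{eq:xi}
  \xi=\prod_q\Gamma_q\langle\alpha_{q1},\dots,\alpha_{qn}\rangle .
\end{equation}

\emph{In the manifold, each bracket is a generator.}
Fix $q$ and drop it from the notation. The $i$-th cap leaves $X_\emptyset$ only at one
point, where it crosses $\U(J_i)$ transversely with sign $\varepsilon_i$. Shrink it to a
normal disk and slide this along $\U(J_i)$ to $D_i$. This shows that in
$\pi_2(X_{\{i\}},X_\emptyset)$ the class $\alpha_i$ is represented by $D_i$, with
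orientation multiplied by $\varepsilon_i$, and with a whisker which runs through the
ball. The sphere $s_i$ is represented there by $D_i$ with a whisker parallel to $\U$. The
two whiskers differ by $g_i\in\pi=\pi_1X_\emptyset$, by Definition~\ref{def:grope}. So
$\alpha_i$ maps to the image of the absolute class
\[
  \varepsilon_i\,(g_i\cdot s_i)\in\pi_2X_{\{i\}} .
\]
By naturality, the image of $\Gamma\langle\alpha_1,\dots,\alpha_n\rangle$ in
$\pi_0\tofib\Om X_\bullet$ can therefore be computed from \eqref{eq:bracket} by taking
for $y_i$ the closed path $x_i^{g_i}$, run backwards if $\varepsilon_i=-1$. Now
$y_i(0)=1$, so the family \eqref{eq:bracket} is constant for $S\neq\un$. For $S=\un$ it is
the map \eqref{eq:generator}, with the coordinates for which $\varepsilon_i=-1$
reflected. Its class is $\varepsilon_1\cdots\varepsilon_n\,W(\Gamma^g)$.

Mapping \eqref{eq:xi} to the abelian group $\pi_0\tofib\Om X_\bullet$, we conclude that
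\[
  [\ell_*f]=\sum_q\varepsilon_{q1}\cdots\varepsilon_{qn}\,W(\Gamma_q^{g_q})
  =W[\ut(\forest)].\qedhere
\]
\end{proof}

\end{document}
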